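\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbG}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ho}{\hat\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}

\title[Exclusion processes without moment conditions]{Hydrodynamic limit and local equilibrium of simple exclusion processes in symmetric random environments: a necessary and sufficient condition}
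\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simple exclusion process on a stationary ergodic point process in $\R^d$ with random symmetric jump rates, on which no moment condition is imposed. We define an effective homogenized matrix $D$, possibly infinite, by minimizing the energy over asymptotically linear potentials. If the network is connected and $D$ is finite, then for almost all environments the process exists and has a hydrodynamic limit in path space governed by $D$. If $D$ is also positive definite, local equilibrium holds at all positive times, for all initial distributions with a macroscopic profile. Conversely, this local equilibrium property forces the network to be connected and $D$ to be finite and positive definite. An example shows that convergence of the empirical measure alone does not force $D$ to be finite.
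\end{abstract}

\maketitle

\section{Introduction}

In a simple exclusion process, particles jump between the sites of a countable set, and jumps to occupied sites are suppressed \cite{KL,Li}. Here the sites form a simple point process $\ho\subset\R^d$, the jump rates $c_{xy}$ are random and symmetric, and the environment is stationary and ergodic. We ask for which environments the diffusively rescaled system is almost surely described by a heat equation $\partial_t\rho=\nabla\cdot(D\nabla\rho)$. When this description includes local equilibrium, we give a complete answer (Theorems \ref{thm1} and \ref{thm2}).

By duality, the problem is tied to the behavior of a single random walk. This approach goes back to Nagy \cite{N}; see also \cite{GJ}. The closest result to ours is due to Faggionato \cite[Theorem 4.1]{F1}. Building on the homogenization theory of \cite{F2}, she proved the quenched hydrodynamic limit in path space for connected networks such that
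\begin{equation}\label{moments}
\lambda_0(x):=\sum_y c_{xy}\quad\text{and}\quad \lambda_2(x):=\sum_y c_{xy}|y-x|^2\quad\text{have finite Palm mean.}
\end{equation}
Her theorem also requires a percolation condition (SEP), a condition (A9) on the fluctuations of $\ho$, and two mild conditions on the probability space. She later removed (SEP) in \cite{F3} and (A9) in \cite{F4}. Condition \eqref{moments} has remained; see \cite{FT} for a recent application of these results. It is known not to be necessary. Chiarini, Floreani and Sau \cite{CFS} treated i.i.d.\ nearest-neighbor conductances on $\Z^d$ without moments, using the quenched invariance principles of \cite{ABDH,BD}, which rely on independence.

Our contribution is as follows.
\begin{itemize}
\item[(i)] We replace \eqref{moments} by finiteness of the effective matrix $D$, suitably defined. Existence of the process becomes part of the conclusion. Among the new models are arbitrary finitely dependent positive conductances on $\Z^d$, and the rates $|x-y|^{-s}$, $s>d+2$, on a Poisson point process.
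\item[(ii)] We prove that local equilibrium is created whenever $D$ is positive definite, with no hypothesis on the small conductances. To our knowledge this is new even under \eqref{moments}.
\item[(iii)] We prove the converse of (ii), with no further hypothesis.
\item[(iv)] We show that the converse fails if local equilibrium is replaced by convergence of the empirical measure. It does hold in that form on $\Z^d$ when the nearest-neighbor resistances are integrable.
\end{itemize}

We now describe the method and the ideas it borrows. Finiteness of $D$ means that the sites can be moved, by an amount which is sublinear in density, so that $\lambda_2$ becomes integrable. We prove that the ergodic theorem survives this change of embedding, and we homogenize in the new coordinates. Correctors and their sublinearity in density are classical tools \cite{Bi,KV}. Local equilibrium needs a compactness theorem. Such theorems are usually derived from moment bounds on the resistances, as in \cite{FHS}. We derive ours from $D>0$ by a singular integral argument modeled on Allard's strong constancy lemma \cite{Al} (see also \cite{DR}). To pass from one particle to many we use Liggett's correlation inequality \cite{Li}, as is done in \cite{CFS} for the empirical measure. The converse uses the time reversal argument of Lyons and Zheng \cite{LZ}, and a Lipschitz minimal scale in the spirit of \cite{GNO}.

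\smallskip
{\bf Outline of the paper.} Section \ref{s:set} describes the setting and defines $D$. The results are stated in Section \ref{s:res} and applied in Section \ref{s:app}. Sections \ref{s:erg}, \ref{s:hom} and \ref{s:comp} contain the ergodic, homogenization and compactness results for one particle. Section \ref{s:dual} gives the correlation bounds that follow from duality. The main theorems are proved in Sections \ref{s:p1} and \ref{s:p2}. Appendix \ref{s:ex} contains the counterexample.

\section{Basic assumptions and the effective homogenized matrix}\label{s:set}

We write $B(z,r)$ for the closed Euclidean ball, $B_r:=B(0,r)$, and $|\cdot|$ for norm, cardinality or volume. The group $\bbG=\R^d$ or $\Z^d$ acts measurably on a probability space $(\Omega,\mathcal F,\cP)$ by maps $\theta_g$. To each $\omega$ we associate, measurably, a locally finite set $\ho\subset\R^d$ and rates $c_{xy}(\omega)\in[0,\infty)$ for $x,y\in\ho$, with $c_{xx}=0$. Sums over $x,y$ run over $\ho$, and $c_x:=\sum_yc_{xy}$.

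\smallskip\noindent{\bf Standing assumptions.}
\begin{itemize}
\item[(H1)] $\cP$ is stationary and ergodic for $(\theta_g)_{g\in\bbG}$.
\item[(H2)] The intensity $m:=\E|\ho\cap[0,1)^d|$ is finite and positive.
\item[(H3)] On an invariant set of full probability, $c_{xy}=c_{yx}$ and, for all $g\in\bbG$, $\widehat{\theta_g\omega}=\ho-g$ and $c_{xy}(\theta_g\omega)=c_{x+g,y+g}(\omega)$.
\end{itemize}
These are (A1), (A2), (A4) and (A5) of \cite{F1}. The translations $x\mapsto x+Vg$ allowed there reduce to ours by a linear change of coordinates. The network is \emph{connected} if the graph on $\ho$ with edges $\{c_{xy}>0\}$ is a.s.\ connected.

\subsection{Stationary fields}
A \emph{stationary field} is a measurable function $f(\omega,x)$, $x\in\ho$, such that $f(\theta_g\omega,x)=f(\omega,x+g)$ on an invariant set of full probability. \emph{Stationary pair fields} $h_{xy}(\omega)$ are defined in the same way. The Palm mean of $f$ is
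\[
\la f\ra:=m^{-1}\,\E\sum_{x\in\ho\cap[0,1)^d}f(x).
\]
In expressions such as $\la\sum_yh_{xy}\ra$ the mean is taken in the variable $x$. We use two standard facts. The first is the mass transport principle, obtained by splitting $\R^d$ into unit cubes:
\begin{equation}\label{MT}
\Big\la\sum_yh_{xy}\Big\ra=\Big\la\sum_yh_{yx}\Big\ra\qquad\text{for }h\ge0.
\end{equation}
The second is the ergodic theorem (cf.\ \cite[Proposition 3.2]{F1}): if $\la|f|\ra<\infty$, then a.s.
\begin{equation}\label{ET}
\lim_{\e\downarrow0}\e^d\sum_xf(x)\varphi(\e x)=m\la f\ra\int\varphi\qquad\forall\varphi\in C_c(\R^d).
\end{equation}

\subsection{The matrix $D$}
We set $\nabla_{xy}u:=u(y)-u(x)$. For stationary pair fields we set
\[
(h,h')_c:=\frac12\Big\la\sum_yc_{xy}h_{xy}h'_{xy}\Big\ra,
\]
and we call $\|h\|_c^2:=(h,h)_c$ the \emph{energy} of $h$.

A \emph{potential} is a stationary pair field $\Phi$ with $\Phi_{xy}+\Phi_{yz}=\Phi_{xz}$. We write $\Phi(x):=\Phi_{ox}$ for a base point $o\in\ho$, whose choice will not matter. A real potential has \emph{slope} $a\in\R^d$ if, a.s.,
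\[
\lim_{r\to\infty}r^{-d}\,\big|\{x\in\ho\cap B_r:\ |\Phi(x)-a\cdot x|>\delta r\}\big|=0\qquad\forall\delta>0.
\]
For example, $a\cdot(y-x)$ has slope $a$. For any real stationary field $f$, the potential $\nabla f=(\nabla_{xy}f)$ has slope $0$; to see this, apply \eqref{ET} to $\one_{\{|f|>K\}}$ and let $K\to\infty$.

\begin{Definition}\label{defD}
For $a\in\R^d$ let
\[
\cD(a):=\inf\{\|\Phi\|_c^2:\ \Phi\text{ is a potential of slope }a\}\in[0,\infty].
\]
We say that $D$ is \emph{finite} if $\cD(a)<\infty$ for all $a$. In this case $\cD$ is a quadratic form, and the \emph{effective homogenized matrix} is the symmetric matrix $D$ with $a\cdot Da=\cD(a)$.
\end{Definition}

If $\la\lambda_2\ra<\infty$, then $D$ is finite. For a connected network it is then the matrix of \cite[Definition 3.3]{F1}, by Proposition \ref{hom} below.

\section{Hydrodynamic limit and local equilibrium}\label{s:res}

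We say that the process is \emph{well defined} in the environment $\omega$ if all $c_x$ are finite and the random walk with rates $c_{xy}$ does not explode. By \cite[Section 3]{F3}, the stirring construction then gives a c\`adl\`ag Feller process on $\{0,1\}^{\ho}$, whose generator acts on local functions by
\[
\mathcal L_\omega f(\eta)=\sum_{\{x,y\}}c_{xy}\,[f(\eta^{x,y})-f(\eta)].
\]
Here $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Let $\PP^\e_{\mathfrak m}$ be the law of the process with generator $\e^{-2}\mathcal L_\omega$ and initial distribution $\mathfrak m$. Let $\pi^\e_t(\varphi):=\e^d\sum_x\varphi(\e x)\eta_t(x)$.

Throughout, $\e\downarrow0$ along an arbitrary sequence. Initial distributions $\mathfrak m_\e$ have \emph{profile} $\rho_0$ if $\pi_0^\e(\varphi)\to\int\varphi\rho_0$ in probability for all $\varphi\in C_c(\R^d)$. By \eqref{ET}, a profile takes values in $[0,m]$. Given a symmetric matrix $A\ge0$, let $P^A_t$ be the semigroup of the Brownian motion with covariance $2A$, and let $\rho_t:=P^A_t\rho_0$.

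\begin{Definition}
Let the process be well defined in $\omega$.

The \emph{hydrodynamic limit} ${\rm HL}(A)$ holds if, for all initial distributions $\mathfrak m_\e$ with a profile $\rho_0$, all $\varphi\in C_c(\R^d)$ and all $T,\delta>0$,
\begin{equation}\label{HL}
\lim_{\e\downarrow0}\PP^\e_{\mathfrak m_\e}\Big(\sup_{t\le T}\Big|\pi^\e_t(\varphi)-\int\varphi\rho_t\Big|>\delta\Big)=0.
\end{equation}

For $A$ positive definite, \emph{local equilibrium} ${\rm LE}(A)$ holds if, for all such $\mathfrak m_\e$, all $t,K>0$ and all $R\ge0$,
\begin{equation}\label{LE}
\lim_{\e\downarrow0}\ \e^d\sum_{x:\,|\e x|\le K}{\rm d}_\e(x)=0.
\end{equation}
Here ${\rm d}_\e(x)$ is the total variation distance between the law of $(\eta_t(y))_{y\in\ho\cap B(x,R)}$ under $\PP^\e_{\mathfrak m_\e}$ and the Bernoulli product measure of parameter $\rho_t(\e x)/m$.
\end{Definition}

Property \eqref{HL} gives convergence in probability of the empirical measure to $(\rho_t(z)dz)_{t\le T}$ in the Skorohod space of measure-valued paths. Thus ${\rm HL}(D)$ contains both conclusions of \cite[Theorem 4.1]{F1}. The following results assume only (H1)--(H3).

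\begin{Theorem}\label{thm1}
Suppose that the network is connected and $D$ is finite, possibly degenerate. Then, for $\cP$-a.a.\ $\omega$, the process is well defined and ${\rm HL}(D)$ holds. Moreover, if the $\mathfrak m_\e$ are Dirac measures and $\varphi\not\equiv0$, the probability in \eqref{HL} is at most
\begin{equation}\label{exp}
\exp\Big\{-\e^{-d}\Big(\frac{\delta^2}{m\int\varphi^2}-o(1)\Big)\Big\}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm2}
Let $A$ be positive definite. The following are equivalent:
\begin{itemize}
\item[(a)] for $\cP$-a.a.\ $\omega$ the process is well defined and ${\rm LE}(A)$ holds;
\item[(b)] the network is connected, $D$ is finite, and $D=A$.
\end{itemize}
\end{Theorem}

One may ask whether the hydrodynamic limit alone forces $D$ to be finite. It does under a mild condition on the small conductances, but not in general.

\begin{Corollary}\label{cor}
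Let $\bbG=\ho=\Z^d$ and $\E[1/c_{0,e_i}]<\infty$ for $i=1,\dots,d$. Jumps of any length are allowed. Then $D$ is finite if and only if, for some matrix $A\ge0$, the process is a.s.\ well defined and satisfies ${\rm HL}(A)$. In that case $A=D>0$, and ${\rm LE}(D)$ holds a.s.
\end{Corollary}

\begin{Proposition}\label{counter}
There is a connected network on $\Z$ satisfying {\rm(H1)--(H3)} and $\sup_xc_x\le1$ such that, a.s., ${\rm HL}(1)$ holds and ${\rm LE}(1)$ fails. For this network $D$ is not finite.
\end{Proposition}

\section{Some applications}\label{s:app}

Theorem \ref{thm1} applies to every connected network with $\la\lambda_2\ra<\infty$, hence to all the models of \cite{F1}. Theorem \ref{thm2} gives local equilibrium for those with $D>0$. To go beyond second moments, one can collapse clusters of large conductances to points. (For related network criteria for stiff inclusions in the continuum, see \cite{GG}.)

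\begin{Proposition}\label{blocks}
Let $\ho$ be partitioned into finite blocks, measurably and covariantly. Let $C(x)$ be the block of $x$ and $\Delta(x)$ its diameter. Then $D$ is finite provided that
\[
\Big\la\sum_{y\notin C(x)}c_{xy}\big(|y-x|^2+\Delta(x)^2\big)\Big\ra<\infty .
\]
\end{Proposition}

\begin{proof}
Let $b(x)$ be the barycenter of $C(x)$. Since $b(x)-x$ is stationary, $a\cdot(b(y)-b(x))$ is a potential of slope $a$. It vanishes if $y\in C(x)$, and it is bounded by $|a|(|y-x|+\Delta(x)+\Delta(y))$. By \eqref{MT} its energy is finite.
\end{proof}

\subsection{Finitely dependent conductances on $\Z^d$}
Consider stationary $k$-dependent nearest-neighbor conductances with an arbitrary law on $(0,\infty)$. Take as blocks the clusters of edges with $c_{xy}>M$. A self-avoiding path of $n$ edges contains at least $n/C(k,d)$ edges with independent conductances. Hence, for $M$ large, counting paths shows that $\Delta$ has exponential tails. Edges between different blocks have $c_{xy}\le M$. So $D$ is finite and Theorem \ref{thm1} applies.

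\subsection{Power-law hopping on a Poisson point process}
Let $\ho$ be a Poisson point process and $c_{xy}=|x-y|^{-s}$. Then $\la\lambda_2\ra=m\int|z|^{2-s}dz=\infty$, so \eqref{moments} fails for every $s$. Let $s>d+2$, choose $r$ with $m|B_r|<1$, and form blocks by joining points at distance at most $r$. The block size is dominated by the total progeny of a subcritical Poisson branching process, so $\Delta$ has all moments. The sum $\sum_{y:|y-x|>r}|y-x|^{2-s}$ has a finite second moment. By the Cauchy--Schwarz inequality Proposition \ref{blocks} applies, and hence so does Theorem \ref{thm1}.

\section{Ergodic averages along an embedding}\label{s:erg}

We first fix some notation. For functions on $\ho$ we set
\[
(u,v)_\e:=\e^d\sum_xu(x)v(x),\qquad \cE_\e(u):=\frac{\e^{d-2}}2\sum_{x,y}c_{xy}(\nabla_{xy}u)^2,
\]
and $\|u\|_\e^2:=(u,u)_\e$. A function $\varphi$ on $\R^d$ is identified with $x\mapsto\varphi(\e x)$. Let $u_\e$ be a uniformly bounded sequence of functions on $\ho$.
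\begin{itemize}
\item We write $u_\e\wto u$ if $(u_\e,\varphi)_\e\to m\int u\varphi$ for all $\varphi\in C_c(\R^d)$. By \eqref{ET}, some subsequence has such a limit $u\in L^\infty(\R^d)$.
\item For continuous $u$, we write $u_\e\to u$ if $\e^d\sum_{|\e x|\le K}|u_\e(x)-u(\e x)|\to0$ for all $K$.
\item We call $u_\e$ \emph{tame} if $\sup_\e\cE_\e(u_\e)<\infty$.
\end{itemize}

An \emph{embedding} is a vector $\Phi=(\Phi^1,\dots,\Phi^d)$ of potentials of finite energy, where $\Phi^i$ has slope $e_i$. It need not be injective. Embeddings exist exactly when $D$ is finite. Given an embedding, we put
\[
\varphi^\e(x):=\varphi(\e\Phi(x)),\qquad \Lambda_\e(K):=\{x\in\ho:|\e\Phi(x)|\le K\}.
\]
The definition of slope does not obviously prevent many distant sites from falling in $\Lambda_\e(K)$. The next lemma excludes this.

\begin{Lemma}\label{emb}
Let $\Phi$ be an embedding and $f$ an integrable stationary field. Then, a.s., the sets $\Lambda_\e(K)$ and the numbers $c_x$ are finite, and
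\begin{equation}\label{ETPhi}
\lim_{\e\downarrow0}\e^d\sum_x|f(x)|\,|\varphi^\e(x)-\varphi(\e x)|=0\qquad\forall\varphi\in C_c(\R^d).
\end{equation}
In particular, $\varphi^\e(x)$ can replace $\varphi(\e x)$ in \eqref{ET} and in the definition of $\wto$.
\end{Lemma}

\begin{proof}
We may assume $f\ge0$. Let $\chi_{xy}:=\Phi_{xy}-(y-x)$. Let $\cG_R$ be the set of $x\in\ho$ such that, for every $r\ge R$, the ball $B(x,r)$ contains at least $\frac m2|B_r|$ sites, and at most $2^{-d-3}m|B_r|$ sites $z$ with $|\chi_{xz}|>r/6$. This set is stationary, and a.s.\ $\cG_R\uparrow\ho$ as $R\to\infty$.

Let $x,y\in\cG_R$ with $r:=|x-y|\ge R$. Since $B(x,r)\subset B(y,2r)$ and $2^{-d-3}(1+2^d)<1/2$, some site $z$ satisfies both $|\chi_{xz}|\le r/6$ and $|\chi_{yz}|\le r/3$. Thus $|\chi_{xy}|\le r/2$. We conclude that
\begin{equation}\label{bilip}
|x-y|\le\max\{R,2|\Phi_{xy}|\}\qquad\forall x,y\in\cG_R.
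\end{equation}

Fix $R_0$ such that $\cG_{R_0}$ has positive density, and take $o\in\cG_{R_0}$. For $x\in\ho$, let $\bar x\in\cG_{R_0}$ minimize $|\Phi_{x\bar x}|$, with ties broken lexicographically. The minimum exists by \eqref{bilip}. The stationary field $f'(y):=\sum_{x:\bar x=y}f(x)$ has mean $\la f\ra$ by \eqref{MT}. If $|\Phi(x)|\le r$, then $|\Phi_{x\bar x}|\le r$, so $|\Phi(\bar x)|\le2r$ and $|\bar x-o|\le\max\{R_0,4r\}$. Applying \eqref{ET} to $f'$, we find that the sums below are finite and
\begin{equation}\label{maxPhi}
\limsup_{r\to\infty}r^{-d}\sum_{x:\,|\Phi(x)|\le r}f(x)\le m|B_4|\la f\ra .
\end{equation}
Taking $f=1$ shows that $\Lambda_\e(K)$ is finite. Then $c_x<\infty$, because $\sum_yc_{xy}|\Phi_{xy}|^2<\infty$ and only finitely many $y$ have $|\Phi_{xy}|\le1$.

For an integer $R\ge R_0$, let $f_R:=\min\{f,R\}\one_{\cG_R}$. By \eqref{bilip}, only sites with $|x|=O(1/\e)$ contribute to \eqref{ETPhi} for $f_R$. So \eqref{ETPhi} holds for $f_R$, by the definition of slope and the uniform continuity of $\varphi$. By \eqref{ET} and \eqref{maxPhi}, the field $f-f_R$ contributes at most $C(\varphi)\la f-f_R\ra$ in the limit. Now let $R\to\infty$.
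\end{proof}

Until the end of Section \ref{s:comp} we assume that the network is connected and $D$ is finite, and we fix an embedding $\Phi$. The almost sure statements of this section will be applied only to countably many fields and embeddings. Hence the exceptional set of environments does not depend on the sequences of functions considered.

If $\delta_\e\to0$, then
\begin{equation}\label{long}
\e^d\sum_{x\in\Lambda_\e(K)}\sum_yc_{xy}|\Phi_{xy}|^2\min\{1,\delta_\e|\Phi_{xy}|\}\longrightarrow0 .
\end{equation}
To see this, bound $\delta_\e$ by $1/n$, use \eqref{maxPhi}, and let $n\to\infty$. By Taylor's formula, for $\varphi\in C_c^\infty(\R^d)$ we deduce
\begin{equation}\label{taylor}
\e^d\sum_{x,y}c_{xy}\big|\e^{-1}\nabla_{xy}\varphi^\e-(\nabla\varphi)^\e(x)\cdot\Phi_{xy}\big|^2\longrightarrow0,
\end{equation}
since only pairs meeting some $\Lambda_\e(K)$ contribute. Consequently
\begin{equation}\label{recov}
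\cE_\e(\varphi^\e)\longrightarrow m\sum_{i,j}(\Phi^i,\Phi^j)_c\int\partial_i\varphi\,\partial_j\varphi .
\end{equation}

Fix an even probability density $\vartheta\in C_c^\infty(\R^d)$ and let $\vartheta_r:=r^{-d}\vartheta(\cdot/r)$. For integers $R\ge1$ define, with $0/0:=0$,
\[
h^R_{xy}:=\int\frac{\vartheta_R(z-\Phi(x))\,\vartheta_R(z-\Phi(y))}{\sum_{x'}\vartheta_R(z-\Phi(x'))}\,dz .
\]
This is a symmetric stationary pair field with $\sum_yh^R_{xy}=1$.

We call $w_\e$ \emph{slowly varying} if it is uniformly bounded, is supported in $\Lambda_\e(K)$ for some fixed $K$, and satisfies $\e^2\cE_\e(w_\e)\to0$.

\begin{Lemma}\label{oneblock}
Let $h\ge0$ be a stationary pair field with $\la\sum_yh_{xy}\ra<\infty$, and let $q$ be an integrable stationary field. Then, a.s., every slowly varying sequence satisfies
\[
{\rm(a)}\ \ \e^d\sum_{x,y}h_{xy}|\nabla_{xy}w_\e|\to0,\qquad\quad{\rm(b)}\ \ (w_\e,q-\la q\ra)_\e\to0.
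\]
\end{Lemma}

\begin{proof}
(a) By \eqref{MT} we may assume that $h$ is symmetric. Keep the edges with $c_{xy}\ge1/n$ and $c_x,c_y\le n$. They form a graph of degree at most $n^2$. Write $x\sim_ny$ if $x$ and $y$ are at distance at most $n$ in this graph. Then
\[
\e^d\sum_{x\sim_ny}(\nabla_{xy}w_\e)^2\le C_n\e^2\cE_\e(w_\e)\to0,
\]
and the sum has $O(\e^{-d})$ nonzero terms. So (a) holds for $h^{(n)}_{xy}:=\min\{h_{xy},n\}\one_{x\sim_ny}$. By \eqref{maxPhi}, the remainder contributes at most $C\la\sum_y(h_{xy}-h^{(n)}_{xy})\ra$ in the limit. By connectedness, this vanishes as $n\to\infty$.

(b) We may assume $q\ge0$. Set
\[
q^R(x):=\sum_yh^R_{xy}q(y)=\int\vartheta(z)\,\frac{\sum_y\vartheta(z-\Phi_{xy}/R)\,q(y)}{\sum_y\vartheta(z-\Phi_{xy}/R)}\,dz .
\]
By Lemma \ref{emb}, the ratio tends to $\la q\ra$ as $R\to\infty$. Fatou's lemma gives $\liminf_Rq^R\ge\la q\ra$. Since $\la q^R\ra=\la q\ra$ by \eqref{MT}, it follows that $\la|q^R-\la q\ra|\ra\to0$. For fixed $R$, part (a) gives
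\[
(w_\e,q-q^R)_\e=\e^d\sum_{x,y}h^R_{xy}q(y)\nabla_{xy}w_\e\to0 .
\]
Finally, $\limsup_\e|(w_\e,q^R-\la q\ra)_\e|\le C\la|q^R-\la q\ra|\ra$ by \eqref{maxPhi}.
\end{proof}

\section{Convergence of the random walk semigroup}\label{s:hom}

Let $p_t(x,y)$ be the transition kernel of the random walk, killed if it explodes. We write $p_t$ also for the corresponding operator, and set $P^\e_t:=p_{t/\e^2}$. This is the symmetric semigroup of the Dirichlet form obtained by closing $\cE_\e$ on finitely supported functions (see \cite{KeL}). We shall use three modes of convergence, each required for all $t>0$:
\begin{itemize}
\item[$({\rm S}_A)$] $P_t^\e\varphi\to P^A_t\varphi$ for all $\varphi\in C_c(\R^d)$;
\item[$({\rm W}_A)$] $u_\e\wto u$ implies $P_t^\e u_\e\wto P^A_tu$;
\item[$({\rm C}_A)$] $u_\e\wto u$ implies $P_t^\e u_\e\to P^A_tu$ (here $A>0$).
\end{itemize}

In any environment satisfying \eqref{ET} for $f=1$,
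\begin{equation}\label{SW}
({\rm S}_A)\ \Longrightarrow\ ({\rm W}_A).
\end{equation}
Indeed, let $\varphi\ge0$. The total mass $\e^d\sum_xP^\e_t\varphi(x)$ is at most $\e^d\sum_x\varphi(\e x)$, which tends to $m\int P^A_t\varphi$. So $({\rm S}_A)$ implies that the mass on $\{|\e x|>K\}$ vanishes as $\e\downarrow0$ and then $K\to\infty$. Hence $(P^\e_tu_\e,\varphi)_\e=(u_\e,P^\e_t\varphi)_\e\to m\int uP^A_t\varphi$.

\begin{Proposition}\label{hom}
Almost surely, $({\rm S}_D)$ and $({\rm W}_D)$ hold and the walk does not explode. Moreover, for any embedding $\Phi$,
\[
a\cdot Da=\inf\{\|a\cdot\Phi+\nabla f\|_c^2:\ f\text{ a bounded stationary field}\}.
\]
\end{Proposition}

\begin{proof}
$\bullet$ \emph{Step 1: fluxes.} Work in the Hilbert space of antisymmetric stationary pair fields of finite energy. Let $\Psi^i$ be the projection of $\Phi^i$ on the orthogonal complement of the finite-energy gradients $\nabla f$ of bounded stationary fields. Put
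\[
q_{ij}(x):=\frac12\sum_yc_{xy}\Psi^i_{xy}\Phi^j_{xy},\qquad \bar D_{ij}:=\la q_{ij}\ra=(\Psi^i,\Psi^j)_c .
\]
Then $a\cdot\bar Da$ is the infimum in the statement.

If $f$ is bounded and supported in $\{c_x\le n\}$, then $\nabla f$ has finite energy, and \eqref{MT} gives $0=(\Psi^i,\nabla f)_c=-\la f(x)\sum_yc_{xy}\Psi^i_{xy}\ra$. Hence, a.s., $\sum_yc_{xy}\Psi^i_{xy}=0$ for all $x$, the series being absolutely convergent.

Let $u_\e$ be tame, with each $u_\e$ finitely supported, and let $g$ be a bounded function on $\R^d$. Then $\sum_{x,y}c_{xy}\Psi^i_{xy}\nabla_{xy}(u_\e g^\e)=0$. By the product rule and symmetry,
\begin{equation}\label{flux}
\begin{split}
\sigma^i_\e(g)&:=\frac{\e^{d-1}}2\sum_{x,y}c_{xy}\Psi^i_{xy}\,g^\e(x)\nabla_{xy}u_\e\\
&\phantom{:}=-\frac{\e^{d-1}}2\sum_{x,y}c_{xy}\Psi^i_{xy}\,u_\e(x)\nabla_{xy}g^\e .
\end{split}
\end{equation}
Suppose that $g\in C_c^\infty$ and $u_\e\wto u$. By \eqref{taylor} and the Cauchy--Schwarz inequality, the last expression is $-\sum_j(u_\e(\partial_jg)^\e,q_{ij})_\e+o(1)$. The sequences $u_\e(\partial_jg)^\e$ are slowly varying, so Lemma \ref{oneblock}(b) yields
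\begin{equation}\label{fluxlim}
\sigma^i_\e(g)\longrightarrow-m\int u\,(\bar D\nabla g)_i .
\end{equation}

$\bullet$ \emph{Step 2: resolvents.} Let $\lambda>0$, $\varphi\in C_c^\infty$ and $\psi:=\lambda\varphi-\nabla\cdot\bar D\nabla\varphi$. The resolvent $\mathsf R^\e_\lambda$ of $P^\e_t$ satisfies
\[
(\psi,\mathsf R^\e_\lambda\psi)_\e=\sup_uI_\e(u),\qquad I_\e(u):=2(\psi,u)_\e-\lambda\|u\|_\e^2-\cE_\e(u),
\]
where $u$ is finitely supported. We claim that this supremum tends to $m\int\psi\varphi$.

There are embeddings $\Phi^{(k)}=\Phi+\nabla f_k$ whose components converge to those of $\Psi$ in $\|\cdot\|_c$. Test with $u=\varphi(\e\Phi^{(k)})$, use Lemma \ref{emb} and \eqref{recov} for $\Phi^{(k)}$, and let $k\to\infty$. This gives the lower bound
\[
m\int\big(2\psi\varphi-\lambda\varphi^2-\nabla\varphi\cdot\bar D\nabla\varphi\big)=m\int\psi\varphi .
\]

For the upper bound, choose $u_\e$ with $I_\e(u_\e)\ge\sup I_\e-\e$. Truncation at $\pm\|\psi\|_\infty/\lambda$ does not decrease $I_\e$, and $\cE_\e(u_\e)\le\|\psi\|_\e^2/\lambda+\e$. So we may assume that $u_\e$ is tame and, along a subsequence, that $u_\e\wto u$. Apply $\alpha^2\ge2\alpha\beta-\beta^2$ with $\alpha=\e^{-1}\nabla_{xy}u_\e$ and $\beta=(\nabla\varphi)^\e(x)\cdot\Psi_{xy}$. By \eqref{fluxlim} and Lemma \ref{emb},
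\[
\liminf\cE_\e(u_\e)\ge-2m\int u\,\nabla\cdot\bar D\nabla\varphi-m\int\nabla\varphi\cdot\bar D\nabla\varphi .
\]
Also $\liminf\|u_\e\|^2_\e\ge m\int(2u\varphi-\varphi^2)$. The terms containing $u$ cancel in $I_\e$, and we get $\limsup I_\e(u_\e)\le m\int\psi\varphi$.

$\bullet$ \emph{Step 3: semigroups.} The functions $\psi$ of Step 2 are dense in $L^2(\R^d)$, as one sees by Fourier transform. Since $\mathsf R^\e_\lambda$ has norm at most $1/\lambda$, it follows from \eqref{ET} that
\[
(\psi,\mathsf R^\e_\lambda\psi)_\e\to m\int\psi\,(\lambda-\nabla\cdot\bar D\nabla)^{-1}\psi\qquad\forall\psi\in C_c(\R^d),\ \lambda>0 .
\]
These are the Stieltjes transforms of the spectral measures of $\psi$, whose total masses also converge. So the spectral measures converge weakly, and $(\psi,P^\e_t\psi)_\e\to m\int\psi P_t^{\bar D}\psi$. By polarization and the identity $\|P^\e_t\varphi\|_\e^2=(\varphi,P^\e_{2t}\varphi)_\e$,
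\[
\|P^\e_t\varphi-\psi\|_\e^2\to m\int(P_t^{\bar D}\varphi-\psi)^2\qquad\forall\varphi,\psi\in C_c(\R^d).
\]
Taking for $\psi$ cutoffs of $P_t^{\bar D}\varphi$ on larger and larger balls gives $({\rm S}_{\bar D})$, and hence $({\rm W}_{\bar D})$.

In particular $P^\e_11\wto1$. For fixed $s$ and small $\e$ we have $P^\e_11\le p_s1\le1$. So $\la p_s1\ra=1$ by \eqref{ET}, which excludes explosion.

$\bullet$ \emph{Step 4: $\bar D=D$.} Each $a\cdot\Phi+\nabla f$ has slope $a$, so $a\cdot\bar Da\ge\cD(a)$. By $({\rm S}_{\bar D})$, the matrix $\bar D$ does not depend on the embedding. Let $\Theta$ be a potential of finite energy and slope $a\ne0$. Then $\Phi':=\Phi+|a|^{-2}(\Theta-a\cdot\Phi)a$ is an embedding with $a\cdot\Phi'=\Theta$. Hence $a\cdot\bar Da\le\|\Theta\|_c^2$, and so $a\cdot\bar Da\le\cD(a)$.
\end{proof}

\section{Compactness}\label{s:comp}

Lemma \ref{oneblock} rules out oscillations of a tame sequence on the microscopic scale. We now show that positivity of $D$ rules them out on all intermediate scales.

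\begin{Proposition}\label{comp}
Let $D$ be positive definite. Then, a.s., every tame sequence with $u_\e\wto u$ satisfies $u_\e^2\wto u^2$.
\end{Proposition}

\begin{proof}
Multiplying by $\zeta^\e$ with $\zeta\in C_c^\infty$, we may assume that $u_\e$ is supported in $\Lambda_\e(K)$. Let $\nu_\e:=\e^d\sum_xu_\e(x)\delta_{\e\Phi(x)}$.

$\bullet$ \emph{Step 1: if $r=r_\e\to0$ and $r/\e\to\infty$, then $v_\e:=\nu_\e*\vartheta_r$ tends to $mu$ locally in measure.} Define finite signed measures on $\R^d$ by
\[
J^{ij}_\e(g):=\frac{\e^d}2\sum_{x,y}c_{xy}\Psi^i_{xy}\Phi^j_{xy}\,u_\e(x)\int_0^1g\big(\e\Phi(x)+s\e\Phi_{xy}\big)\,ds .
\]
Identity \eqref{flux} says that $\sum_j\partial_jJ^{ij}_\e=\sigma^i_\e$ as distributions. By the first line of \eqref{flux} and the Cauchy--Schwarz inequality, the measures $\sigma^i_\e$ have uniformly bounded total variation.

We claim that $Z^{ij}_\e:=J^{ij}_\e*\vartheta_r-D_{ij}v_\e$ tends to $0$ in $L^1(\R^d)$. Its norm equals $J^{ij}_\e(g)-D_{ij}\nu_\e(g)$, where $g:=\vartheta_r*{\rm sign}\,Z^{ij}_\e$. This function depends on $\e$, but $|g|\le1$ and $\delta_\e:=\e\,{\rm Lip}(g)\le C\e/r\to0$. By \eqref{long} and the Cauchy--Schwarz inequality, the norm is therefore
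\[
(u_\e g^\e,q_{ij}-D_{ij})_\e+o(1).
\]
Since $|\nabla_{xy}(u_\e g^\e)|\le|\nabla_{xy}u_\e|+\delta_\e|u_\e(x)||\Phi_{xy}|$, the sequence $u_\e g^\e$ is slowly varying. Lemma \ref{oneblock}(b) proves the claim.

Let $\mathsf G$ be the convolution kernel of $(1-\nabla\cdot D\nabla)^{-1}$. As $D>0$, both $\mathsf G$ and $\nabla\mathsf G$ are integrable. From $\sum_{i,j}\partial_i\partial_jZ^{ij}_\e=\sum_i\partial_i(\sigma_\e^i*\vartheta_r)-\nabla\cdot D\nabla v_\e$ we obtain
\[
v_\e=\Big[\mathsf G*v_\e-\sum_i\partial_i\mathsf G*\sigma^i_\e*\vartheta_r\Big]+\sum_{i,j}\partial_i\partial_j\big(\mathsf G*Z^{ij}_\e\big).
\]
The multipliers $\xi_i\xi_j/(1+\xi\cdot D\xi)$ satisfy Mikhlin's condition, so the corresponding operators are of weak type $(1,1)$ \cite[Theorem 6.2.7]{Gr}. Thus the last sum tends to $0$ in measure. It also tends to $0$ as a distribution, since $Z^{ij}_\e\to0$ in $L^1$. As $v_\e\to mu$ in distributions, so does the bracket.

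The bracket is a sum of convolutions of fixed $L^1$ functions with sequences bounded in $L^1$. By the Kolmogorov--Riesz criterion it is precompact in $L^1_{\rm loc}$. It therefore converges to $mu$ in $L^1_{\rm loc}$, which completes Step 1.

$\bullet$ \emph{Step 2: conclusion.} Pass to a subsequence with $u_\e^2\wto U$. For $k=0,1,2$ let
\[
v^{(k)}_\e(z):=\e^d\sum_xu_\e(x)^k\,\vartheta_{\e R}(z-\e\Phi(x)),
\]
with $0^0=1$. Expanding the square and changing variables gives
\[
\int\Big(v_\e^{(2)}-\frac{(v_\e^{(1)})^2}{v_\e^{(0)}}\Big)dz=\frac{\e^d}2\sum_{x,y}h^R_{xy}(\nabla_{xy}u_\e)^2,
\]
and the integrand is nonnegative. By Lemma \ref{oneblock}(a), the right side tends to $0$ for each fixed $R$. Hence it tends to $0$ along some $R_\e\to\infty$ with $\e R_\e\to0$.

Apply Step 1 with $r=\e R_\e$ to $u_\e$, to $u_\e^2$, and to $\zeta^\e$ with $\zeta=1$ on a large ball. We find that $v^{(0)}_\e,v^{(1)}_\e,v^{(2)}_\e$ tend to $m,mu,mU$ locally in measure. Hence $U=u^2$.
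\end{proof}

\begin{Corollary}\label{corC}
If $D$ is positive definite, then $({\rm C}_D)$ holds a.s.
\end{Corollary}

\begin{proof}
By linearity we may assume $0\le u_\e\le1$. Let $u^L_\e:=u_\e\one_{\{|\e x|\le L\}}$. The spectral theorem gives $\cE_\e(P^\e_tu^L_\e)\le\|u^L_\e\|_\e^2/t$, so $P^\e_tu^L_\e$ is tame. By $({\rm W}_D)$ its weak limit is the continuous function $P^D_t(u\one_{B_L})$. Expanding the square of the difference and using Proposition \ref{comp}, we get $P^\e_tu^L_\e\to P^D_t(u\one_{B_L})$. The remainder satisfies
\begin{equation}\label{tail}
0\le P^\e_t(u_\e-u^L_\e)\wto P^D_t(u\one_{B_L^c}),
\end{equation}
and this limit vanishes locally uniformly as $L\to\infty$.
\end{proof}

\section{Graphical construction and duality}\label{s:dual}

In this section $\omega$ is any environment in which the process is well defined, and time is not rescaled. In the stirring construction, each edge exchanges the contents of its endpoints at the rings of a Poisson clock of rate $c_{xy}$. Then $\eta_t(x)$ is the initial value at the site found by following the exchanges backwards from $(x,t)$. This backward path is a copy of the random walk. So, starting from a configuration $\xi$,
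\[
\E\eta_t(x)=p_t\xi(x)=:u_t(x).
\]
For finite $S\subset\ho$ let $\gamma_t(S):=\prod_{x\in S}u_t(x)-\E\prod_{x\in S}\eta_t(x)$. We write $\gamma_t(x,y)$ when $S=\{x,y\}$. The lower bound in (i) below is Liggett's inequality \cite[Chapter VIII.1]{Li}.

\begin{Lemma}\label{corr}
{\rm(i)} $0\le\gamma_t(S)\le\sum_{\{x,y\}\subset S}\gamma_t(x,y)$.

{\rm(ii)} If $\xi$ has $N<\infty$ particles and $0<\tau<t$, then
\[
\sum_{x\ne y}\Big(\gamma_t(x,y)-\sqrt{p_{2\tau}(x,x)}\Big)_+\le\frac{N\tau}{t-\tau}.
\]
\end{Lemma}

\begin{proof}
Each backward path visits finitely many sites. By exhausting $\ho$ with finite sets and using Fatou's lemma, it suffices to treat a finite network.

Let $Q^{(k)}_t$ be the semigroup of $k$ labelled stirring particles, with generator $\mathbb L^{(k)}$. Then $\E\prod_i\eta_t(x_i)=Q^{(k)}_t\xi^{\otimes k}(x_1,\dots,x_k)$. A direct computation gives
\[
H_t:=(\partial_t-\mathbb L^{(k)})u_t^{\otimes k}=\sum_{i<j}c_{x_ix_j}\big(u_t(x_i)-u_t(x_j)\big)^2\prod_{l\ne i,j}u_t(x_l).
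\]
Hence $\gamma_t=\int_0^tQ^{(k)}_{t-s}H_s\,ds$. Since $0\le u_s\le1$, and any two of the $k$ particles evolve according to $Q^{(2)}$, this proves (i).

It also shows that $\gamma_t\ge Q^{(2)}_\tau\gamma_{t-\tau}$ on pairs. Conservation of the number of particles gives $\sum_{y\ne x}\gamma_s(x,y)=u_s(x)(1-u_s(x))\le1/4$. As $Q^{(2)}_\tau$ is doubly stochastic,
\[
\sum_{x\ne y}\big(\gamma_t-Q^{(2)}_\tau\gamma_{t-\tau}\big)(x,y)=\sum_x\big(u_{t-\tau}(x)^2-u_t(x)^2\big)\le\frac{N\tau}{t-\tau},
\]
where the last step is the spectral theorem.

Now apply (i) to $\xi=\one_{\{a,b\}}$. It shows that two particles started at $x,y$ occupy $\{a,b\}$ at time $\tau$ with probability at most $2\max_zp_\tau(x,z)\,[p_\tau(y,a)+p_\tau(y,b)]$. Therefore
\[
Q^{(2)}_\tau\gamma_{t-\tau}(x,y)\le2\max_zp_\tau(x,z)\sum_ap_\tau(y,a)\sum_{b\ne a}\gamma_{t-\tau}(a,b)\le\sqrt{p_{2\tau}(x,x)}.
\]
This proves (ii).
\end{proof}

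\section{Proof of Theorem \ref{thm1}}\label{s:p1}

By Lemma \ref{emb} and Proposition \ref{hom}, a.s.\ the process is well defined and $({\rm W}_D)$ holds. So the theorem follows from the next lemma.

\begin{Lemma}\label{transfer}
Suppose that, in the environment $\omega$, the process is well defined, \eqref{ET} holds for $f=1$, and $({\rm W}_A)$ holds. Then ${\rm HL}(A)$ holds, and so does \eqref{exp} for Dirac initial measures.
\end{Lemma}

\begin{proof}
Realize initial configurations $\xi_\e$ of law $\mathfrak m_\e$ on one probability space. Every subsequence has a further subsequence along which $\xi_\e\wto\rho_0/m$ almost surely. By conditioning and dominated convergence, it suffices to prove \eqref{exp} for deterministic $\xi_\e$.

Let $\varphi\ge0$. By conservation of mass, and since $(\varphi-P^\e_s\varphi)_+$ vanishes off the support of $\varphi$, we have for $s\le\tau$
\[
\e^d\sum_x|\varphi-P^\e_s\varphi|=2\e^d\sum_x(\varphi-P^\e_s\varphi)_+\le C\|\varphi-P^\e_s\varphi\|_\e\le b_\e(\tau),
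\]
where $b_\e(\tau):=C(\varphi,\varphi-P^\e_\tau\varphi)_\e^{1/2}$ and the last step is the spectral theorem. By $({\rm W}_A)$, $\lim_{\tau\downarrow0}\lim_{\e\downarrow0}b_\e(\tau)=0$.

Fix $t$ and consider the martingale
\[
M_s:=\E[\pi^\e_t(\varphi)\mid\eta_{s'},\,s'\le s]=(\eta_s,P^\e_{t-s}\varphi)_\e,\qquad 0\le s\le t.
\]
Then $M_0\to\int\varphi\rho_t$, and $|M_s-\pi^\e_s(\varphi)|\le b_\e(\tau)$ for $s\in[t-\tau,t]$.

For $\beta>0$, expand $e^{\beta M_t}=\prod_x[1+(e^{\beta\e^d\varphi(\e x)}-1)\eta_t(x)]$. By Lemma \ref{corr}(i), its mean is at most the mean for independent variables with the same marginals. Exchanging particles and holes gives the same bound for $\beta<0$. By Hoeffding's lemma, $\E e^{\beta(M_t-M_0)}\le\exp(\beta^2\e^d\|\varphi\|_\e^2/8)$. Doob's inequality then gives, for $\delta'>0$,
\[
\PP\Big(\sup_{s\le t}|M_s-M_0|>\delta'\Big)\le2\exp\big(-2\delta'^2\e^{-d}/\|\varphi\|_\e^2\big).
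\]

Take $\delta'<\delta$ and $\tau$ small, and sum over $t=\tau,2\tau,\dots,\lceil T/\tau\rceil\tau$. Since $t\mapsto\int\varphi\rho_t$ is continuous and $\delta'$ is arbitrary, we get \eqref{exp} with $2\delta^2$ in place of $\delta^2$. For signed $\varphi$, divide $\delta$ between $\varphi_+$ and $\varphi_-$ in proportion to their $L^2$ norms, and use $(\|\varphi_+\|_2+\|\varphi_-\|_2)^2\le2\|\varphi\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{s:p2}

\subsection{Creation of local equilibrium}
Assume (b). Total variation is convex, so as in Lemma \ref{transfer} we may start from deterministic configurations $\xi_\e\wto\rho_0/m$. In the stirring construction, removing the particles outside $B_{L/\e}$ changes $\eta_t(y)$ with probability $P^\e_t(\xi_\e-\xi^L_\e)(y)$.

Let $S_x:=\ho\cap B(x,R)$. By \eqref{ET}, the sites $x$ with $|\ho\cap B(x,2R)|>n$ contribute arbitrarily little to \eqref{LE} when $n$ is large. We discard them. Each remaining $S_x$ has at most $n$ elements, and each site belongs to at most $n$ of these sets. By \eqref{tail} we may therefore assume that $\xi_\e$ is supported in $B_{L/\e}$, so that it has $N=O(\e^{-d})$ particles.

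Inclusion--exclusion and Lemma \ref{corr}(i) give
\[
{\rm d}_\e(x)\le C_n\sum_{y\in S_x}\big|P^\e_t\xi_\e(y)-\rho_t(\e x)/m\big|+C_n\sum_{\{y,z\}\subset S_x}\gamma_{t/\e^2}(y,z).
\]
The first term contributes $o(1)$ to \eqref{LE}, by Corollary \ref{corC} and the continuity of $\rho_t$. By Lemma \ref{corr}(ii), for fixed $\tau$ the second term contributes at most
\[
C_n'\,\frac{\e^dN\tau}{t\e^{-2}-\tau}+C_n'\,\e^d\sum_{|\e y|\le K+1}\sqrt{p_{2\tau}(y,y)}.
\]
This tends to a constant times $\la\sqrt{p_{2\tau}(x,x)}\ra$. The network is infinite and connected, so no nonzero $\ell^2$ function has zero energy. By the spectral theorem, $p_{2\tau}(x,x)\to0$ as $\tau\to\infty$. This proves (a).

\subsection{The converse}\label{s:conv}
Assume (a). If $0\le u_\e\le1$ and $u_\e\wto u$, then the product measures with marginals $u_\e(x)$ have profile $mu$, and under them $\E\eta_t=P^\e_tu_\e$. So \eqref{LE} with $R=0$ gives $({\rm C}_A)$. From now on we use only that, a.s., the process is well defined and $({\rm C}_A)$ holds.

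We shall prove that the network is connected and that $\cD(a)<\infty$ for every $a$. Comparing $({\rm C}_A)$ with Proposition \ref{hom} then gives $D=A$.

\smallskip
$\bullet$ \emph{Step 1: mixing and connectedness.} For each $\kappa>0$ there is a deterministic $\alpha>0$ such that, a.s., for all large integers $n$,
\begin{equation}\label{mix}
\sum_{x\in S,\,y\in S'}p_{n^2}(x,y)\ge\alpha n^d\quad\text{whenever } S,S'\subset\ho\cap B_n,\ \ |S|,|S'|\ge\kappa n^d .
\end{equation}
Indeed, take any sequence of such sets and $\e=1/n$. Along a subsequence, $\one_S\wto u$ and $\one_{S'}\wto u'$. The limits are nonnegative, are supported in $B_1$, and have integrals at least $\kappa/m$. By $({\rm C}_A)$, $n^{-d}$ times the sum tends to $m\int uP^A_1u'$. This is at least $\kappa^2/m$ times the minimum on $B_2$ of the Gaussian density of covariance $2A$. Half of this number is a valid $\alpha$.

Let $\kappa<m|B_1|/4$ and let $n$ be large. By \eqref{mix}, the connected components cannot be divided into two groups that each have at least $\kappa n^d$ sites in $B_n$. So one component contains all but $\kappa n^d$ of the sites in $B_n$. This component is the same for all large $n$ and all small $\kappa$, and thus has full density. The indicator of its complement is a stationary field, and it has mean zero by \eqref{ET}. Hence the network is connected.

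\smallskip
$\bullet$ \emph{Step 2: approximate correctors.} Fix $a\in\R^d$, and let $1/\e$ run over the positive integers. Put
\[
v_\e(x):=e^{i\e a\cdot x},\qquad u_\e:=\int_0^\infty e^{-t}P^\e_tv_\e\,dt,\qquad f_\e:=\bar v_\e u_\e .
\]
Then $f_\e$ and $\Gamma_\e(x):=\sum_yc_{xy}|\nabla_{xy}u_\e|^2$ are stationary fields, and $|f_\e|\le1$.

Let $\beta:=(1+a\cdot Aa)^{-1}$. By $({\rm C}_A)$, a.s.\ $\e^d\sum_{\e x\in[0,1)^d}|f_\e(x)-\beta|\to0$. These sums are uniformly integrable, being dominated by averages of identically distributed integrable variables. So $\la|f_\e-\beta|\ra\to0$. We pass to a subsequence along which, a.s., $f_\e(x)\to\beta$ for all $x$.

Let $X$ be the random walk and $\mathbb L$ its generator. Since $\mathbb Lu_\e=\e^2(u_\e-v_\e)$, the martingale
\[
M_t:=u_\e(X_t)-u_\e(X_0)-\int_0^t\mathbb Lu_\e(X_s)\,ds
\]
is bounded by $2+2\e^2t$. It satisfies $E_x|M_t|^2=\int_0^tp_s\Gamma_\e(x)\,ds$. By \eqref{MT}, $p_s$ preserves Palm means. Taking $t=\e^{-2}$, we get
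\begin{equation}\label{gam}
\la\Gamma_\e\ra\le16\e^2 .
\end{equation}

For finite $S$, the path measure $\sum_{x\in S}P_x(\,\cdot\cap\{X_t\in S\})$ is invariant under time reversal on $[0,t]$. Reversal changes the sign of $u_\e(X_t)-u_\e(X_0)$ and preserves the time integral in $M_t$. These two terms are therefore orthogonal, and
\[
\sum_{x,y\in S}p_t(x,y)|\nabla_{xy}u_\e|^2\le\sum_{x\in S}E_x|M_t|^2 .
\]
Define the stationary fields
\[
g_\e:=(\beta\e)^{-1}\,{\rm Im}f_\e,\qquad W_\e:=2\beta^{-2}(\e^{-2}\Gamma_\e+4|a|^2).
\]
By \eqref{gam}, $\sup_\e\la W_\e\ra<\infty$. Since $|\nabla_{xy}f_\e|\le|\nabla_{xy}u_\e|+\e|a||y-x|$, the pair $(g,W)=(g_\e,W_\e)$ satisfies, for all $n$,
\begin{equation}\label{LZ}
\sum_{x,y\in S}p_{n^2}(x,y)(\nabla_{xy}g)^2\le\sum_{x\in S}\int_0^{n^2}p_sW(x)\,ds\quad\text{if }{\rm diam}\,S\le2n .
\end{equation}

\smallskip
$\bullet$ \emph{Step 3: the limiting potential.} By \eqref{gam}, the stationary pair fields
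\[
\Theta^\e_{xy}:=\frac{{\rm Im}\,[\bar v_\e(x)\nabla_{xy}u_\e]}{\beta\e}=\nabla_{xy}g_\e+{\rm Im}\Big[\frac{e^{i\e a\cdot(y-x)}-1}{\beta\e}\,f_\e(y)\Big]
\]
have bounded energy. The last term tends a.s.\ to $a\cdot(y-x)$. By weak compactness and Mazur's lemma, there are finite convex combinations of $\{\Theta^\e:\e\le1/j\}$ that converge as $j\to\infty$, both in $\|\cdot\|_c$ and a.s.\ on every edge.

Let $g_j$ and $W_j$ be the same combinations of the $g_\e$ and $W_\e$. Each $g_j$ is a bounded stationary field, $\sup_j\la W_j\ra<\infty$, and $(g_j,W_j)$ satisfies \eqref{LZ} by convexity. Moreover, $\nabla_{xy}g_j$ converges a.s.\ on every edge, and so by connectedness for all $x,y$. The limit $\chi$ is a potential, and $a\cdot(y-x)+\chi_{xy}$ has finite energy. It remains to show that $\chi$ has slope $0$.

\smallskip
$\bullet$ \emph{Step 4: a regularization with uniformly integrable increments.} Fix $\kappa:=m|B_{1/8}|/8$. For $z\in\Z^d$, let $n_0(z)\ge1$ be the least integer such that, for all $n\ge n_0(z)$:
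\begin{itemize}
\item \eqref{mix} holds with $B(z,n)$ in place of $B_n$;
\item $B(z,n)$ contains at most $2m|B_n|$ sites;
\item every ball of radius $n/8$ inside $B(z,n)$ contains at least $4\kappa n^d$ sites.
\end{itemize}
It is a.s.\ finite by Step 1 and \eqref{ET}. For $\zeta\in\R^d$ put
\[
\ell(\zeta):=\min_{z\in\Z^d}\big(n_0(z)+|\zeta-z|\big).
\]
This function is $1$-Lipschitz. Let $\mu_j(\zeta)$ be the lower median of $g_j$ over the sites in $B(\zeta,\ell(\zeta))$. Let $F_j(\zeta)$ be the Lebesgue average of $\mu_j$ over $B(\zeta,\ell(\zeta)/4)$. We claim that, uniformly in $j$,
\begin{equation}\label{UI}
\cP\big(|F_j(e_i)-F_j(0)|>CK\big)\le CK^{-2}\qquad\forall K>0 .
\end{equation}

Let $\mathcal B$ be the set of sites where $\sup_nn^{-2}\int_0^{n^2}p_sW_j\,ds>K^2$. On stationary fields, $p_1$ is a positive contraction of both $L^1$ and $L^\infty$. So Hopf's maximal inequality gives $\la\one_{\mathcal B}\ra\le\la W_j\ra/K^2$. By Wiener's maximal inequality for $\Z^d$-actions, outside an event of probability at most $CK^{-2}$ we have
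\begin{equation}\label{sparse}
|\mathcal B\cap B_{(2+\sqrt d)n}|\le\kappa n^d\qquad\forall n\ge1 .
\end{equation}
(See \cite{Kr} for both maximal inequalities.)

Assume \eqref{sparse}, and let $\zeta\in[0,1]^d$. Write $\ell=\ell(\zeta)$, let $z$ attain the minimum defining $\ell$, and put $n:=\lceil3\ell\rceil$. Then $n_0(z)\le n\le4\ell$ and $B(z,n)\subset B_{(2+\sqrt d)n}$. For $\zeta'\in B(\zeta,\ell/2)$, the ball $B(\zeta',\ell(\zeta'))$ lies in $B(z,n)$ and has radius at least $\ell/2\ge n/8$. So it contains at least $4\kappa n^d$ sites.

Take $\zeta',\zeta''\in B(\zeta,\ell/2)$ with $\mu_j(\zeta')<\mu_j(\zeta'')$. Among the sites of $B(z,n)\setminus\mathcal B$, let $S$ consist of those with $g_j\le\mu_j(\zeta')$, and $S'$ of those with $g_j\ge\mu_j(\zeta'')$. Both sets have at least $2\kappa n^d-\kappa n^d$ elements. By \eqref{mix}, and \eqref{LZ} applied to $S\cup S'$,
\[
\alpha n^d\big(\mu_j(\zeta'')-\mu_j(\zeta')\big)^2\le2m|B_n|\,n^2K^2 .
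\]
Thus $\mu_j$ oscillates by at most $CK\ell$ on $B(\zeta,\ell/2)$. For $\zeta'$ close to $\zeta$, the uniform distributions on $B(\zeta,\ell/4)$ and $B(\zeta',\ell(\zeta')/4)$ are at total variation distance at most $C|\zeta-\zeta'|/\ell$. Hence $|F_j(\zeta')-F_j(\zeta)|\le CK|\zeta-\zeta'|$. So $F_j$ is $CK$-Lipschitz on $[0,1]^d$, which proves \eqref{UI}.

\smallskip
$\bullet$ \emph{Step 5: $\chi$ has slope zero.} Build $F$ from $\chi(\cdot)$ as $F_j$ was built from $g_j$. The median of finitely many values is continuous and commutes with adding constants. So $F_j-g_j(o)\to F$ pointwise. By \eqref{UI}, the $\Z^d$-stationary variables
\[
H_j(z):=\sum_{i=1}^d\big|(F-F_j)(z+e_i)-(F-F_j)(z)\big|
\]
satisfy $\E H_j(0)\to0$.

Let $Q_n:=[-n,n]^d\cap\Z^d$, and let $\bar F_n$ be the average of $F$ on $Q_n$. Since $F_j$ is bounded, the $\ell^1$ Poincar\'e inequality gives
\[
\limsup_nn^{-d-1}\sum_{Q_n}|F-\bar F_n|\le C\lim_nn^{-d}\sum_{Q_n}H_j .
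\]
By the ergodic theorem, the right side has mean at most $C\,\E H_j(0)$. So the left side vanishes a.s. It follows that $\bar F_{2n}-\bar F_n=o(n)$, hence $\bar F_{2^k}=o(2^k)$, and finally
\begin{equation}\label{subl}
\sum_{Q_n}|F|=o(n^{d+1})\quad\text{a.s.}
\end{equation}

Call the cube $z+[0,1)^d$ \emph{$k$-bad} if it contains more than $k$ sites, or a site $x$ with $|\chi(x)-F(z)|>k$. This property does not depend on the base point, and it is $\Z^d$-stationary. By the ergodic theorem and dominated convergence, the density of sites in $k$-bad cubes tends a.s.\ to $0$ as $k\to\infty$. For fixed $k$ and $\delta$, \eqref{subl} shows that the other cubes contain only $o(r^d)$ sites $x\in B_r$ with $|\chi(x)|>\delta r$. Thus $\chi$ has slope $0$, and $\cD(a)<\infty$. This completes the proof of Theorem \ref{thm2}. \qed

\subsection{Proof of Corollary \ref{cor}}
The network is connected, so one implication is Theorem \ref{thm1}. Conversely, assume ${\rm HL}(A)$. Taking expectations with product initial distributions gives $({\rm W}_A)$. By the Cauchy--Schwarz inequality,
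\[
\e^{d-1}\sum_{|\e x|\le K}|\nabla_{x,x+e_i}u|\le\Big(\e^d\sum_{|\e x|\le K}c_{x,x+e_i}^{-1}\Big)^{1/2}\cE_\e(u)^{1/2}\le C(K,\omega)\,\cE_\e(u)^{1/2}.
\]
So the piecewise constant interpolations of a tame sequence are bounded in $BV_{\rm loc}$, and hence precompact in $L^1_{\rm loc}$. In particular, the conclusion of Proposition \ref{comp} holds.

The same bound, combined with $({\rm W}_A)$ and $\cE_\e(P^\e_1\varphi)\le\|\varphi\|^2_\e$, shows that the functions $P^A_1\varphi$ with $\varphi$ continuous and $|\varphi|\le\one_{B_1}$ form a bounded subset of $BV_{\rm loc}$. If $Aa=0$ for some $a\ne0$, then $P^A_1$ commutes with multiplication by $\cos(na\cdot z)$, and letting $n\to\infty$ contradicts this boundedness. Hence $A>0$.

The proof of Corollary \ref{corC} now gives $({\rm C}_A)$. By Section \ref{s:conv}, $D$ is finite and equal to $A$. Local equilibrium follows from Theorem \ref{thm2}. \qed

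\appendix
\section{An example with a hydrodynamic limit and without local equilibrium}\label{s:ex}

We prove Proposition \ref{counter}. At every large scale the network will consist of many interlaced classes of sites. These classes barely communicate, and all have diffusivity $1$. We obtain connectedness by reshuffling two classes at a time, which affects only a vanishing fraction of the sites.

\smallskip
$\bullet$ \emph{Construction.} Let $\bbG=\ho=\Z$. Let $\Omega$ be the group of $2$-adic integers with Haar measure, and $\theta_g\omega:=\omega+g$. This action is ergodic. Put $L_n:=2^{n^2}$. An \emph{$n$-interval} is a set $\{x,\dots,x+L_n-1\}$ with $x+\omega\equiv0\bmod L_n$. It is \emph{even} if $x+\omega\equiv0\bmod2L_n$, and \emph{odd} otherwise.

Let $I_n$ be the $n$-interval containing $0$. The parities of the $I_n$ are independent fair bits. By the Borel--Cantelli lemma, a.s.\ $I_n$ contains all sites with $|x|\le L_n/n^2$, for all large $n$.

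We list pairs of labels $(i_n,j_n)_{n\ge1}$ in stages $N=2,4,8,\dots$. Stage $N$ begins with the pairs $(i,i+N/2)$, $1\le i\le N/2$. It continues with $2^N$ repetitions of the \emph{sweep} $(1,2),(1,3),\dots,(1,N)$.

Initially all sites have label $1$ and there are no edges. At step $n$, let $V_n$ be the set of sites with label $i_n$ or $j_n$, and do the following in order.
\begin{enumerate}
\item Delete the edges joining sites of $V_n$ that lie in different $n$-intervals.
\item Add conductance $L_n^{-3}$ between any two sites of $V_n$ in the same $n$-interval.
\item Add conductance $(2L_n)^{-2}$ between $x$ and $x+2L_n$, for every $x\in V_n$.
\item Give the sites of $V_n$ label $i_n$ in even $n$-intervals, and label $j_n$ in odd ones.
\end{enumerate}
By induction, after step $n$ the labels are $2L_n$-periodic, and every edge has length at most $2L_n$ and joins equal labels. Step $n$ replaces the densities of two labels by their average. So during stage $N$ each label has density at most $2/N$.

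An edge inside an $n$-interval is not deleted at step $n$ or later, and the added conductances are summable. Hence the conductances converge to a network satisfying (H1)--(H3), with $c_x\le\frac32\sum_nL_n^{-2}<1$.

\smallskip
$\bullet$ \emph{Connectedness.} Consider a sweep of stage $N$ starting at step $n$. With probability $2^{1-N}$, the intervals containing $0$ are even at all steps of this sweep. In that case all sites of $I_n$ end the sweep with label $1$, and its last step joins them pairwise by edges that are never deleted. By the second Borel--Cantelli lemma, this happens for infinitely many sweeps. So the network is connected.

\smallskip
$\bullet$ \emph{Hydrodynamic limit.} Given $\e$, define $n$ by $2^{n^2-n}\le\e^{-1}<2^{n^2+n}$. Then
\[
\e L_{n-1}\to0,\qquad \e L_{n+1}/(n+1)^2\to\infty .
\]
The set $V_n$ is $2L_{n-1}$-periodic and its density tends to $0$, so $\one_{V_n}\wto0$.

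Let $x\notin V_n$ with $|\e x|\le K$. Let $k<n$ be the last step before $n$ involving the current label of $x$. Consider the walk from $x$ in the network obtained after step $n$. It keeps its label, and the $k$-interval containing it jumps by $\pm2L_k$, at rate $(2L_k)^{-2}$ each. Since $\e L_k\le\e L_{n-1}\to0$, its rescaled displacement converges, uniformly in $x$, to a Brownian motion of variance $2t$.

At sites within distance $L_{n+1}/(2(n+1)^2)$ of the origin, the later steps delete none of the edges present after step $n$, for $n$ large. They add a total rate $O(L_{n+1}^{-2})=o(\e^2)$ per site. So the walk in the final network can be coupled with the previous one up to time $t\e^{-2}$, with probability tending to $1$ uniformly in $x$. This proves $({\rm S}_1)$. By \eqref{SW} and Lemma \ref{transfer}, ${\rm HL}(1)$ holds.

\smallskip
$\bullet$ \emph{Failure of local equilibrium.} Let $U_\e$ be a union of label classes after step $n$, other than $i_n$ and $j_n$, whose density tends to $1/2$. It is $2L_{n-1}$-periodic, so the configurations $\one_{U_\e}$ have constant profile $1/2$. By the coupling above, $P^\e_t\one_{U_\e}$ tends to $1$ uniformly on $U_\e\cap B_{K/\e}$. Thus \eqref{LE} fails, already for $R=0$.

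If $D$ were finite, Theorem \ref{thm1} would give $D=1$, and Theorem \ref{thm2} would give ${\rm LE}(1)$. Hence $D$ is not finite. \qed

\end{document}
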